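\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Uniqueness of a diffraction grating with a given specular reflectance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plane waves are reflected by a periodic Lipschitz graph with the Dirichlet
condition. The data are the intensities of the specular beam alone, for all
wave numbers and for a set of incident directions of positive measure. We
prove that they determine the surface up to a translation and the reflection
$x\mapsto -x$. The period need not be known. The intensity of one more beam
removes the reflection.
\end{abstract}

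\textbf{Keywords}: diffraction grating, scatterometry, phaseless data,
Rayleigh thresholds, uniqueness

\textbf{2020 Mathematics Subject Classification}: 35R30, 78A45, 78A46

\section{Introduction}

A periodic surface splits an incident plane wave into finitely many reflected
beams. A distant detector records their intensities. It registers neither
their phases nor the evanescent part of the field. In scatterometry, a
standard way of inspecting periodic nanostructures in semiconductor
manufacturing, often only the specular beam is recorded. Its intensity is
measured as a function of the wavelength, and a profile with a few parameters
is fitted to this curve \cite{Niu}. This raises the question whether such
data determine the profile when no parametric model is assumed. We answer it
for the Dirichlet condition.

Let $m\geq 1$ and denote points of $\R^{m+1}$ by $(x,z)$, $x\in\R^m$. By a
\emph{profile} we mean a real Lipschitz function $f(x)$ which is periodic with
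respect to a lattice $L\subset\R^m$ of rank $m$. The lattice need not contain
all periods of $f$. Let $Q$ be a period cell and let
\[
G=\{g\in\R^m: g\cdot l\in 2\pi\mathbb{Z}\ \ \forall l\in L\},\qquad
\Omega=\{z>f(x)\},\qquad \Gamma=\partial\Omega .
\]
Let $k>0$ be the wave number and let $\theta\in\R^m$, $|\theta|<1$, be the
horizontal part of the incident direction. Put $\alpha=k\theta$ and
$\beta_g=(k^2-|\alpha+g|^2)^{1/2}$, where the root is nonnegative or positive
imaginary. The total field $u$ is quasiperiodic, which means that
$e^{-i\alpha\cdot x}u$ is $L$-periodic. It belongs to $H^1$ on bounded parts
of $\Omega$ and satisfies
\begin{gather}
\Delta u+k^2u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,
\label{1.1}\\
u=e^{i\alpha\cdot x-i\beta_0z}+\sum_{g\in G}R_g(\theta,k)\,
e^{i(\alpha+g)\cdot x+i\beta_gz},\qquad z>\max f. \label{1.2}
\end{gather}
For $m=1$ this describes a perfectly conducting grating in the TE
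polarization, and for $m=2$ a sound-soft biperiodic surface. We need unique
solvability of (\ref{1.1}), (\ref{1.2}) only for almost all $(\theta,k)$, and
this is contained in Lemma 2.1. The order $g$ \emph{propagates} if
$\beta_g>0$. The number $|R_0|^2$ is the specular reflectance.

\medskip
\textbf{Inverse Problem of Specular Scatterometry.} Let
$U\subset\{|\theta|<1\}$ be a set of positive Lebesgue measure. Find the
profile $f$ from the function $|R_0(\theta,k)|$, $\theta\in U$, $k>0$.
\medskip

A translation of $\Gamma$ does not change these data. By reciprocity, neither
does the replacement of $f(x)$ with $f(-x)$. Our main result says that there
is no other ambiguity. A tilde marks the objects related to a second profile.

\medskip
\textbf{Theorem 1.} \emph{Let $f$ and $\wt f$ be two profiles, whose lattices
may be different. Then
\begin{equation}
|R_0(\theta,k)|=|\wt R_0(\theta,k)|\quad\text{for almost all }
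(\theta,k)\in U\times(0,\infty) \label{1.3}
\end{equation}
if and only if $\wt f(x)\equiv f(\varepsilon x-y)+c$ for some
$\varepsilon\in\{1,-1\}$, $y\in\R^m$ and $c\in\R$.}
\medskip

Thus, if two gratings are not related in this way, then almost every single
incident direction produces two different reflectance spectra. Any other beam
which is actually present fixes the orientation.

\medskip
\textbf{Theorem 2.} \emph{Let $f$ and $\wt f$ have the same lattice and satisfy
(\ref{1.3}). Let $g\in G\setminus\{0\}$ be such that $R_g$ does not vanish
almost everywhere. Assume that $|R_g|=|\wt R_g|$ at almost all points of
$U\times(0,\infty)$ at which the order $g$ propagates. Then
$\wt f(x)\equiv f(x-y)+c$ for some $y\in\R^m$, $c\in\R$.}
\medskip

The classical uniqueness theorems for gratings use the complex valued field on
a line or a plane above the surface, that is, all the coefficients $R_g$ with
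their phases; see \cite{Am,Bao,HK,Kir}. The closest result known to us is that
of Xu, Hu, Zhang and Zhang \cite{XHZZ}. They determine a periodic curve at one
frequency from the modulus of the near field for infinitely many incident
directions. Such data contain the evanescent orders, as well as interference
with the incident wave. Both are absent from (\ref{1.3}). A numerical method
for a phaseless grating problem was given in \cite{BLL}. For bounded
scatterers, phaseless far field problems were solved with the help of known
reference scatterers or superposed incident waves in \cite{Nov,XZZ,ZG}. To our
knowledge, uniqueness for general profiles has been open even when the
intensities of \emph{all} beams are given for all directions and all wave
numbers.

Our data depend on $m+1$ variables and the profile on $m$. The proof uses
arbitrarily large wave numbers. We make no claim for a bounded frequency band,
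for one direction fixed in advance, or for other boundary conditions.

The plan of the proof is taken from Klibanov \cite{K}, who considered point
sources and a medium in $\R^3$; see also \cite{KS}. He continues two fields of
equal modulus analytically in the frequency and finds that they differ by a
quotient of Blaschke products. He then removes this factor by means of a part
of the wave which does not depend on the unknown. For a grating both steps
need new arguments. First, $R_0$ has infinitely many branch points, the
Rayleigh thresholds. A quotient of modulus one cannot branch there. From this
we obtain the normalized principal minors of the entire scattering matrix,
including its evanescent part. Second, there is no known initial part of the
signal. Its place is taken by a Green identity whose value is the same for all
profiles, combined with the Rellich identity.

Several of the tools have a history. That threshold cusps carry information
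about phases is an old observation in nuclear physics; see \cite{Wig} and
\cite[Chapter 17]{New}. The continuation of a scattering matrix around
thresholds is used for manifolds with cylindrical ends in \cite{Chr,IKL}. The
recovery of a finite matrix from its principal minors, under a rank condition
on off-diagonal blocks, is Loewy's theorem \cite{Loe}; Lemma 2.8 is a simple
version of it. Rellich identities are a standard tool in the direct grating
problem \cite{EY}.

Section 2 contains the lemmata. Theorems 1 and 2 are proved in sections 3
and 4.

\section{Lemmata}

We replace $k^2$ with a complex parameter $\lambda$ and treat $\alpha$ as an
independent variable. Let
\[
\cP=\R^m\times(\C\setminus[0,\infty)),\qquad \cP_-=\R^m\times(-\infty,0).
\]
Let $\cA$ be the ring of functions of $(\alpha,\lambda)\in\cP$ which extend
holomorphically to a complex neighborhood of every point of $\cP$. Since $\cP$
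is connected, $\cA$ is an integral domain. An element of $\cA$ which vanishes
on a subset of $\cP_-$ of positive measure vanishes identically. Hence
countably many nonzero elements of $\cA$ are simultaneously nonzero at almost
every point of $\cP_-$.

For a matrix $M$ we denote by $M_{X,Y}$ the block with rows in $X$ and columns
in $Y$, and we write $M_I=M_{I,I}$. The rank of a block is the supremum of the
orders of its nonzero minors. Unless a point of $\cP$ has been fixed, minors
are regarded as elements of $\cA$ or of its field of fractions.

\subsection{Some properties of the scattering matrix}

For $(\alpha,\lambda)\in\cP$ and $g\in G$ put
\[
\kappa_g=\big((\alpha+g)\cdot(\alpha+g)-\lambda\big)^{1/2},\quad
\re\kappa_g>0,\qquad e_g^{\pm}=e^{i(\alpha+g)\cdot x\pm\kappa_gz}.
\]
For $b\in G$ we seek a quasiperiodic function $u_b$ such that
\begin{equation}
(\Delta+\lambda)u_b=0\text{ in }\Omega,\quad u_b|_\Gamma=0,\quad
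u_b=e_b^+-\sum_{a\in G}\frac{M_{ab}}{2\kappa_a}\,e_a^-\ \text{ for }z>\max f.
\label{2.1}
\end{equation}
This defines the matrix $M=(M_{ab})_{a,b\in G}$. At $\lambda=k^2+i0$ we have
$\kappa_g=-i\beta_g$, and (\ref{2.1}) with $b=0$ turns into (\ref{1.1}),
(\ref{1.2}), with
\begin{equation}
R_g=-M_{g0}/(2\kappa_g). \label{2.2}
\end{equation}

Consider a real point $(\alpha_0,k_0^2)$, $k_0>0$. We call it \emph{regular} if
$|\alpha_0+g|\neq k_0$ for all $g\in G$. We call it a \emph{threshold of order
$n$} if $|\alpha_0+g|=k_0$ holds for $g=n$ and for no other $g\in G$.
Thresholds of every order exist: it suffices to take $\alpha_0$ outside of
countably many hyperplanes. Near a threshold of order $n$ we use the variables
$(\alpha,w)$, where
\[
w=\kappa_n,\qquad \lambda=(\alpha+n)\cdot(\alpha+n)-w^2 .
\]
The remaining $\kappa_g$, continued from $\im\lambda>0$, are holomorphic near
$(\alpha_0,0)$ and even in $w$. Real wave numbers below the threshold
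correspond to $w>0$, and those above it to $iw>0$.

\medskip
\textbf{Lemma 2.1.} \emph{For $(\alpha,\lambda)\in\cP$ the problem (\ref{2.1})
has a unique solution. Furthermore, $M_{ab}\in\cA$ and
\begin{equation}
M_{a+g,b+g}(\alpha,\lambda)=M_{ab}(\alpha+g,\lambda),\qquad a,b,g\in G.
\label{2.3}
\end{equation}
The functions $M_{ab}$ continue from $\im\lambda>0$ meromorphically in
$(\alpha,\lambda)$ near a regular point, and meromorphically in $(\alpha,w)$
near a threshold. Outside of the zero set of a nontrivial holomorphic function
the continued problem (\ref{2.1}) is uniquely solvable, and its coefficients
are given by these continuations.}

\textbf{Proof.} Fix $h>\max f$ and let
$\Omega_h=\{x\in Q,\ f(x)<z<h\}$. Let $\mathcal V$ be the space of periodic
$H^1(\Omega_h)$ functions which vanish on $\Gamma$. For $v\in\mathcal V$ let
$v_g$ be the Fourier coefficients of $v(\cdot,h)$. With
$u_b=e^{i\alpha\cdot x}v$, the problem (\ref{2.1}) is equivalent to finding
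$v\in\mathcal V$ such that for all $\varphi\in\mathcal V$
\[
\frac1{|Q|}\int_{\Omega_h}\big[(\nabla_x+i\alpha)v\cdot(\nabla_x-i\alpha)
\overline\varphi+\partial_zv\,\partial_z\overline\varphi
-\lambda v\overline\varphi\big]
+\sum_g\kappa_gv_g\overline{\varphi_g}
=2\kappa_be^{\kappa_bh}\overline{\varphi_b}.
\]
Locally uniformly in the parameters, $|\kappa_g|\leq C(1+|g|)$, and
$\re\kappa_g\geq0$ for all but finitely many $g$. Hence the form is a compact
perturbation of a coercive one. It defines a holomorphic family of Fredholm
operators of index zero near every point under consideration.

On $\cP$ a solution of the homogeneous problem extends to a function $u$ which
decays exponentially as $z\to\infty$. It satisfies
$\int|\nabla u|^2=\lambda\int|u|^2$ over one period, so $u=0$. Thus the
operator is invertible on $\cP$, and the analytic Fredholm theorem gives the
assertions about solvability and analyticity. Finally, (\ref{2.3}) is a
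relabeling of the orders. $\square$

\medskip
Let $\nu$ be the upward unit normal of $\Gamma$. For
$(\alpha,\lambda)\in\cP_-$ we define functions of $x\in Q$ by
\[
\phi_b=(\partial_\nu u_b)(x,f(x)),\qquad
\psi_a^\pm=\sqrt{1+|\nabla f(x)|^2}\;e_a^\pm(x,f(x)).
\]
We write $\langle\phi,\psi\rangle=|Q|^{-1}\int_Q\phi\overline\psi\,dx$. Then
\begin{equation}
\langle\psi_a^+,\psi_b^\pm\rangle=\Phi_{a-b}(\kappa_a\pm\kappa_b),\qquad
\Phi_g(s):=\frac1{|Q|}\int_Qe^{ig\cdot x+sf(x)}(1+|\nabla f|^2)\,dx.
\label{2.4}
\end{equation}
The $\Phi_g$ are entire functions which do not depend on $(\alpha,\lambda)$.

We use two classical facts about a bounded Lipschitz domain $D$. The first is
due to Rellich and Ne\v cas; see \cite[Chapter 5]{Nec} and
\cite[Theorem 4.24]{McL}. If $u\in H_0^1(D)$ and $\Delta u\in L^2(D)$, then
$\|\partial_\nu u\|_{L^2(\partial D)}\leq C\|\Delta u\|_{L^2(D)}$. For two such
functions $u,v$ the divergence theorem holds for the field
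\begin{equation}
T=\partial_z\overline v\,\nabla u+\partial_zu\,\nabla\overline v
-(\nabla u\cdot\nabla\overline v-\lambda u\overline v)\,(0,\dots,0,1),
\label{2.5}
\end{equation}
with $\nabla u=\nu\,\partial_\nu u$ and $\nabla v=\nu\,\partial_\nu v$ on
$\partial D$. A partition of unity carries this over to quasiperiodic
functions vanishing on $\Gamma$. In particular, $\phi_b\in L^2(Q)$. The second
fact is Dahlberg's theorem \cite{Dah}: the normal derivative of the Green
function of the Laplacian in $D$ is nonzero almost everywhere on $\partial D$.

\medskip
\textbf{Lemma 2.2.} \emph{At every point of $\cP_-$ the matrix $M$ is
Hermitian, $M_{aa}>0$, and
\begin{equation}
\langle\phi_b,\psi_a^-\rangle=2\kappa_a\delta_{ab},\qquad
\langle\phi_b,\psi_a^+\rangle=M_{ab},\qquad
\langle\phi_b,\phi_a\rangle=(\kappa_a+\kappa_b)M_{ab}. \label{2.6}
\end{equation}
The matrix of the profile $f(-x)$ is the transpose of $M$.}

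\textbf{Proof.} Suppose that $u=\sum(A_ge_g^++B_ge_g^-)$ and
$v=\sum(A'_ge_g^++B'_ge_g^-)$ near $z=h$. Averaging over $Q\times\{h\}$ gives
\begin{align}
\frac1{|Q|}\int(\partial_zu\,\overline v-u\,\partial_z\overline v)\,dx
&=\sum_g2\kappa_g\big(A_g\overline{B'_g}-B_g\overline{A'_g}\big),\label{2.7}\\
\frac1{|Q|}\int T_{m+1}\,dx
&=-\sum_g2\kappa_g^2\big(A_g\overline{B'_g}+B_g\overline{A'_g}\big).
\label{2.8}
\end{align}
Apply Green's formula in $\Omega_h$ with $u=u_b$. For $v=e_a^\mp$ it gives the
first two identities (\ref{2.6}). For $v=u_a$ it shows that (\ref{2.7})
vanishes, that is, $M_{ab}=\overline{M_{ba}}$.

For $u=u_b$, $v=u_a$ the field $T$ is periodic and divergence free. Since
$\nu_{m+1}\,dS=dx$, its upward flux through one period of $\Gamma$ is
$|Q|\langle\phi_b,\phi_a\rangle$. Comparison with (\ref{2.8}) gives the third
identity. By the first one $\phi_a\neq0$, and therefore $M_{aa}>0$.

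Finally, $\overline{u_b(-x,z)}$ solves (\ref{2.1}) for the profile $f(-x)$. So
the matrix of this profile is $\overline M=M^T$ on $\cP_-$, and hence it is
$M^T$ on $\cP$. $\square$

\medskip
\textbf{Lemma 2.3.} \emph{At every point of $\cP_-$ the span of the functions
$\phi_b$, $b\in G$, is dense in $L^2(Q)$.}

\textbf{Proof.} Let $\Omega_\infty=\{x\in Q,\ z>f(x)\}$. Let $\mathcal D$ be
the space of quasiperiodic $v\in H^1(\Omega_\infty)$ with $v|_\Gamma=0$ and
$\Delta v\in L^2(\Omega_\infty)$. Since $\lambda<0$, the operator
$\Delta+\lambda$ is an isomorphism of $\mathcal D$ onto $L^2(\Omega_\infty)$.
Let $\eta$ be orthogonal to all $\phi_b$. By the estimate of Ne\v cas and the
Riesz theorem there is $V\in L^2(\Omega_\infty)$ such that
\[
\langle\partial_\nu v,\eta\rangle
=\frac1{|Q|}\int_{\Omega_\infty}(\Delta v+\lambda v)\overline V,\qquad
v\in\mathcal D .
\]
Functions $v$ which vanish near $\Gamma$ show that the quasiperiodic extension
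of $V$ solves $(\Delta+\lambda)V=0$ in $\Omega$. Being square integrable,
$V=\sum c_ge_g^-$ for $z>\max f$. Take $v=\chi(z)u_b$, where $\chi$ is smooth,
$\chi=1$ for $z\leq h$ and $\chi=0$ for $z\geq h+1$. Green's formula in $z>h$
and (\ref{2.7}) give $0=-2\kappa_b\overline{c_b}$. Hence $V=0$ for
$z>\max f$, and by analyticity $V=0$ in $\Omega$. Thus $\eta$ is orthogonal to
$\partial_\nu v$ for every $v\in\mathcal D$.

Let $x_0$ be an interior point of $Q$. Let $\mathcal G$ be a Green function of
the domain $\{|x-x_0|<r,\ f(x)<z<h\}$ with a small $r$. We may take
$v=\zeta\mathcal G$, where $\zeta$ is any smooth function supported
sufficiently close to $(x_0,f(x_0))$. It follows that
$\overline\eta\,\partial_\nu\mathcal G=0$ almost everywhere near $x_0$. By
Dahlberg's theorem $\eta=0$. $\square$

\medskip
For $n\in G$ we introduce the Schur complement
\[
M^{(n)}_{ab}=M_{ab}-\frac{M_{an}M_{nb}}{M_{nn}},\qquad a,b\neq n.
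\]

\textbf{Lemma 2.4.} \emph{(a) Near a threshold of order $n$ we have
$M_{ab}(\alpha,-w)=M^{(n)}_{ab}(\alpha,w)$ for $a,b\neq n$.}

\emph{(b) Let $M$ and $\wt M$ belong to two profiles with the same lattice. Let
$P$ be a polynomial with constant coefficients in finitely many of their
entries, none of which lies in row $n$ or column $n$. Then
$P(M,\wt M)\equiv0$ if and only if $P(M^{(n)},\wt M^{(n)})\equiv0$.}

\textbf{Proof.} The change $w\mapsto-w$ interchanges $e_n^+$ and $e_n^-$. It
preserves $\lambda$ and all other $e_g^\pm$. The function
$u_b-(M_{nb}/M_{nn})u_n$, taken at $(\alpha,w)$, has no term $e_n^-$. Hence it
is the solution of (\ref{2.1}) at $(\alpha,-w)$. Its coefficients give (a).

An identity between the entries holds on $\cP$ if and only if it holds for
their continuations near a threshold of order $n$. There we may replace $w$
with $-w$. This proves (b). $\square$

\subsection{Nondegeneracy of the scattering matrix}

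Let $\mu$ be the image of the measure $|Q|^{-1}(1+|\nabla f|^2)\,dx$ under the
map $x\mapsto(x,f(x))$. It is a measure on $(\R^m/L)\times\R$ whose support is
the graph of $f$. Its Fourier transform consists of the values of the
functions $\Phi_g$ on the imaginary axis. Put
\[
\Sigma=\{g\in G:\Phi_g\not\equiv0\}.
\]
Then $0\in\Sigma=-\Sigma$. Let $G_0$ be the subgroup generated by $\Sigma$. A
vector $y$ is a period of $f$ exactly when $\mu$ is invariant under the shift
by $y$. Therefore
\begin{equation}
y\text{ is a period of }f\iff e^{ig\cdot y}=1\ \text{ for all }g\in G_0.
\label{2.9}
\end{equation}
In particular, $G_0=\{0\}$ if $f$ is constant, and $G_0$ is infinite otherwise.

\medskip
\textbf{Lemma 2.5.} \emph{$M_{ab}\not\equiv0$ if and only if $a-b\in G_0$.}

\textbf{Proof.} Let $G_1=\{g:M_{g0}\not\equiv0\}$. By (\ref{2.3}),
$M_{ab}\not\equiv0$ if and only if $a-b\in G_1$. By Lemma 2.2,
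$0\in G_1=-G_1$. Let $a,b\in G_1\setminus\{0\}$. If $M_{ab}\equiv0$, then
$M^{(0)}_{ab}\equiv0$ by Lemma 2.4. This gives $M_{a0}M_{0b}\equiv0$, which is
false. So $a-b\in G_1$, and $G_1$ is a group.

Fix a point of $\cP_-$. By (\ref{2.6}) and Lemma 2.3 the closed spans of
$\{\phi_a\}_{a\in G_1}$ and $\{\phi_a\}_{a\notin G_1}$ are orthogonal
complements of each other. By the second identity (\ref{2.6}), $\psi_0^+$ lies
in the first span, and $\psi_g^+$ lies in the second one if $g\notin G_1$. For
such $g$ we get $\Phi_g(\kappa_g+\kappa_0)=0$ on all of $\cP_-$, so that
$g\notin\Sigma$. Hence $G_0\subset G_1$.

Conversely, let $e^{ig\cdot y}=1$ on $G_0$. By (\ref{2.9}) and the uniqueness
in Lemma 2.1,
\begin{equation}
u_0(x+y,z)=e^{i\alpha\cdot y}u_0(x,z). \label{2.10}
\end{equation}
Hence $e^{ig\cdot y}=1$ on $G_1$. By the duality for closed subgroups of
$\R^m$, this means that $G_1\subset G_0$. $\square$

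\medskip
\textbf{Lemma 2.6.} \emph{Let $f$ be nonconstant and let $F\subset G$ be
finite. Then the block $M_{G\setminus F,F}$ has rank $|F|$.}

\textbf{Proof.} Assume that the rank is smaller. Then at each point of $\cP_-$
some nontrivial combination of the $u_b$, $b\in F$, contains only orders from
$F$. For $z>\max f$, and by analyticity in all of $\Omega$, it equals a
nontrivial combination of the functions $e_a^\pm$, $a\in F$. It vanishes on
$\Gamma$. Fix $c$ with $\min f<c<\max f$. We conclude that the $2|F|$ functions
\begin{equation}
e^{ia\cdot x\pm\kappa_a(f(x)-c)},\qquad a\in F, \label{2.11}
\end{equation}
are linearly dependent at each point of $\cP_-$.

Distinct exponentials are linearly independent on every open set. So in each
of the sets $\{f>c\}$ and $\{f<c\}$ we can choose $|F|$ points $x_j$ for which
the matrix $(e^{ia\cdot x_j})$ is invertible. Form the square matrix of the
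values of (\ref{2.11}) at these $2|F|$ points. Take $\alpha=0$ and
$\lambda=-s^2$, so that $\kappa_a=s+O(1/s)$, and divide the row of $x_j$ by
$e^{s|f(x_j)-c|}$. As $s\to\infty$, the matrix tends to an invertible block
diagonal matrix. This contradicts the linear dependence. $\square$

\medskip
The next lemma is the reason why Theorem 1 holds for all profiles and not just
for generic ones.

\medskip
\textbf{Lemma 2.7.} \emph{If $a,b,c,d\in G_0$ are distinct, then
$M_{ac}M_{bd}-M_{ad}M_{bc}\not\equiv0$.}

\textbf{Proof.} Assume that such a minor vanishes identically. Note that $f$ is
not constant, since $G_0\neq\{0\}$.

\emph{Step 1. There is a partition $G_0=X\cup Y$ with $|X|,|Y|\geq2$ for which
$M_{X,Y}$ has rank one.} Start with $X=\{a,b\}$, $Y=\{c,d\}$ and add the
remaining elements of $G_0$ one at a time. Suppose that $M_{X,Y}=\xi\eta^T$ over
the field of fractions of $\cA$. By Lemma 2.5 the vectors $\xi,\eta$ are
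nonzero. Let $n\in G_0\setminus(X\cup Y)$. By Lemma 2.4(b) the block
\[
M^{(n)}_{X,Y}=\xi\eta^T-M_{X,\{n\}}M_{\{n\},Y}/M_{nn}
\]
has rank at most one. Hence the column $M_{X,\{n\}}$ is a multiple of $\xi$, or
the row $M_{\{n\},Y}$ is a multiple of $\eta^T$. We add $n$ to $Y$ in the first
case and to $X$ otherwise. The rank remains one.

Put $X^c=G\setminus X$. By Lemmas 2.2 and 2.5 the blocks $M_{X,X^c}$,
$M_{X^c,X}$ and $M_{G\setminus Y,Y}$ have rank one. By Lemma 2.6, both $X$ and
$Y$ are infinite.

\emph{Step 2. At each point of $\cP_-$ the matrix
$(\langle\psi_a^+,\psi_b^-\rangle)_{a\in X,\,b\in X^c}$ has rank at most
three.} Let $\mathcal H$ be the orthogonal complement of $\{\phi_a\}_{a\in X}$,
and let $\Pi$ be the orthogonal projection onto $\mathcal H$. Let $\mathcal E$
be the linear span of $\{\phi_b\}_{b\in X^c}$. By Lemma 2.3, $\Pi\mathcal E$ is
dense in $\mathcal H$. The matrix
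$((\kappa_a+\kappa_b)M_{ab})_{a\in X,\,b\in X^c}$ has rank at most two. By the
third identity (\ref{2.6}), $\dim(1-\Pi)\mathcal E\leq2$.

Consider the map $J\phi=(\langle\phi,\psi_a^+\rangle)_{a\in X}$. By the second
identity (\ref{2.6}), $\dim J\mathcal E\leq1$. Hence
$\dim J\Pi\mathcal E\leq3$. Minors are continuous, so $\dim J\mathcal H\leq3$.
By the first identity (\ref{2.6}), $\psi_b^-\in\mathcal H$ for $b\in X^c$. This
proves the claim.

\emph{Step 3. For every $g\in G_0$ the sets $X$ and $X+g$ differ by finitely
many elements.} Let $\tau\in\R^m$, $|\tau|<1$. Put $\alpha=s\tau$ and
$\lambda=-s^2(1-|\tau|^2)$. Then $\kappa_a^2=s^2+2s\tau\cdot a+|a|^2$, and
$\kappa_a-\kappa_b\to\tau\cdot(a-b)$ as $s\to\infty$. By (\ref{2.4}) and
Step 2, all minors of order four of the matrix
\begin{equation}
\big(\sigma_\tau(a-b)\big)_{a\in X,\,b\in X^c},\qquad
\sigma_\tau(n):=\Phi_n(\tau\cdot n), \label{2.12}
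\end{equation}
vanish. They are entire in $\tau$, so they vanish for all $\tau\in\C^m$.

Let $g\in\Sigma\setminus\{0\}$. Choose $\tau=i\omega$, $\omega\in\R^m$, such
that $|\omega|\,\|\nabla f\|_\infty<1$ and $\sigma_\tau(g)\neq0$. The map
$x\mapsto x+\omega f(x)$ is a bi-Lipschitz homeomorphism of the torus
$\R^m/L$. This change of variables in (\ref{2.4}) shows that the
$\sigma_\tau(n)$ are Fourier coefficients of a bounded function. Hence
$\sigma_\tau(n)\to0$ as $|n|\to\infty$.

Suppose that infinitely many $a\in X$ satisfy $a-g\in X^c$. Choose four of
them, $a_1,\dots,a_4$, far from each other. Then the submatrix
$(\sigma_\tau(a_i-a_j+g))_{i,j}$ of (\ref{2.12}) is close to $\sigma_\tau(g)$
times the identity. So it is invertible, which is impossible. Thus
$X\setminus(X+g)$ is finite for all $g\in\Sigma$. Since $\Sigma=-\Sigma$
generates $G_0$, the claim follows.

\emph{Step 4.} Take distinct $a_1,a_2,a_3\in X$. By Step 3 the three sets
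$X-a_j$ differ from each other by finitely many elements. Their complements in
$G_0$ are infinite. So there is $g\in G_0$ which lies in none of them. The set
$F=X\setminus(X-g)$ is finite and contains $a_1,a_2,a_3$. Also,
$G\setminus F=X^c\cup(X-g)$. The block $M_{X^c,F}$ is a part of $M_{X^c,X}$. By
(\ref{2.3}), the block $M_{X-g,F}$ is a part of $M_{X,X^c}$ with a shifted
$\alpha$. Hence $M_{G\setminus F,F}$ has rank at most two. Since $|F|\geq3$,
this contradicts Lemma 2.6. $\square$

\subsection{Two elementary lemmata}

For a matrix $C$ and distinct indices $a,b,c$ we call $C_{ab}C_{bc}C_{ca}$ a
\emph{triple product}.

\medskip
\textbf{Lemma 2.8.} \emph{Let $C$ and $\wt C$ be Hermitian matrices of complex
numbers over the same infinite index set, with unit diagonals and with equal
principal minors of orders at most four. Assume that all entries of $C$ are
nonzero and that $C_{ac}C_{bd}\neq C_{ad}C_{bc}$ for distinct $a,b,c,d$. Then
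either all triple products of $\wt C$ equal those of $C$, or all of them equal
those of $\overline C$.}

\textbf{Proof.} Fix an index $0$. Conjugation by a diagonal unitary matrix
changes neither the hypotheses nor the triple products. The minors of order
two give $|\wt C_{ab}|=|C_{ab}|$, so we may assume that
$\wt C_{0a}=C_{0a}>0$ for all $a$. The minors of order three show that each
triple product of $\wt C$ equals that of $C$ or its conjugate. In particular,
$\wt C_{ab}\in\{C_{ab},\overline{C_{ab}}\}$.

We first prove the assertion for four indices $0,1,2,3$. Write $r_j=C_{0j}$,
$\xi=C_{23}$, $\eta=C_{31}$, $\zeta=C_{12}$. We may replace $\wt C$ with its
conjugate and renumber the indices. So the only case to examine is
$\wt\xi=\xi$, $\wt\eta=\eta$, $\wt\zeta=\overline\zeta\neq\zeta$. The minor on
$\{1,2,3\}$ shows that $\re(\xi\eta\zeta)$ is preserved. Hence $\xi\eta$ is
real. The cycles of length four contribute
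\[
-2\re\,(r_1r_3\,\zeta\xi+r_1r_2\,\xi\eta+r_2r_3\,\eta\zeta)
\]
to the determinant, and the sum of its other terms is determined by the
smaller minors. Hence $r_1\xi+r_2\eta$ is real. Two numbers with real sum and
real product are both real or are conjugate. The equality
$r_1\xi=r_2\overline\eta$ reads $C_{10}C_{23}=C_{13}C_{20}$ and is excluded. So
$\xi$ and $\eta$ are real, and $\wt C=\overline C$ on these indices. Since the
index $0$ was arbitrary, the assertion holds on every set of four indices.

If the lemma fails, then there are nonreal entries with $\wt C_{ab}=C_{ab}$ and
$\wt C_{cd}=\overline{C_{cd}}$. By the case of four indices, two nonreal
entries with a common index are both preserved or both conjugated. Hence
$a,b,c,d$ are distinct, and $C_{ac},C_{ad},C_{bc},C_{bd}$ are real. Then the
triple product on $a,b,c$ is nonreal and preserved, while that on $a,c,d$ is
nonreal and conjugated. This contradicts the assertion for $\{a,b,c,d\}$.
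$\square$

\medskip
\textbf{Lemma 2.9.} \emph{Let $\rho(\alpha,w)$ be a quotient of holomorphic
functions in a polydisc centered at $(\alpha_0,0)$, $\alpha_0\in\R^m$. Assume
that $|\rho|=1$ on a subset of $\R^m\times\R$ of positive measure and on a
subset of $\R^m\times i\R$ of positive measure. Then $\rho$ is even in $w$.}

\textbf{Proof.} A holomorphic function which vanishes on one of these subsets
is zero. Hence both
$\rho(\alpha,w)\,\overline{\rho(\overline\alpha,\overline w)}=1$ and
$\rho(\alpha,w)\,\overline{\rho(\overline\alpha,-\overline w)}=1$ hold
identically. It remains to compare the two identities. $\square$

\section{Proof of Theorem 1}

The translation of $\Gamma$ by $(y,c)$ multiplies $R_g$ by
$e^{-ig\cdot y-i(\beta_0+\beta_g)c}$. This factor has modulus one if the order
$g$ propagates. By Lemma 2.2 the replacement of $f(x)$ with $f(-x)$ preserves
$M_{00}$, and hence $R_0$. This proves sufficiency.

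Assume now (\ref{1.3}). We study the quotient
\[
\rho=\wt M_{00}/M_{00}.
\]
By (\ref{2.2}) it has modulus one at almost all points $(k\theta,k^2+i0)$ with
$\theta\in U$.

\medskip
\emph{Step 1. The quotient does not branch.} For $n\in\R^m\setminus\{0\}$ and
$|\theta|<1$ the equation $|k\theta+n|=k$ has exactly one positive root
$k_n(\theta)$. It is real analytic in $\theta$, and $|k\theta+n|<k$ exactly
when $k>k_n(\theta)$. Also,
\[
k_n(\theta)\geq|n|/2,\qquad \nabla k_n(0)=n .
\]
So different $n$ give different functions. Therefore we can choose a density
point $\theta_0$ of $U$, $|\theta_0|<1$, at which all the numbers
$k_n(\theta_0)$, $n\in(G\cup\wt G)\setminus\{0\}$, are distinct.

Fix such an $n$ and put $k_0=k_n(\theta_0)$. For each of the two profiles the
point $(k_0\theta_0,k_0^2)$ is a threshold of order $n$ or a regular point. By
Lemma 2.1, $\rho$ is meromorphic in $(\alpha,w)$ near it. In every neighborhood
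of this point the data (\ref{1.3}) are given on a set of positive measure with
$k<k_n(\theta)$, where $w$ is real. They are also given on a set of positive
measure with $k>k_n(\theta)$, where $w$ is imaginary. By Lemma 2.9,
\begin{equation}
\rho(\alpha,-w)=\rho(\alpha,w). \label{3.1}
\end{equation}

Suppose that $n\in\wt G\setminus G$. Then $M_{00}$ is even in $w$, and by
(\ref{3.1}) so is $\wt M_{00}$. Lemma 2.4(a) gives
$\wt M_{0n}\wt M_{n0}\equiv0$, and Lemma 2.5 gives $n\notin\wt G_0$. Thus
$\wt G_0\subset G$, and by (\ref{2.9}) the profile $\wt f$ is $L$-periodic. By
(\ref{2.10}) the solution $\wt u_0$ does not change if we take $L$ as the
lattice of $\wt f$. So we assume from now on that $\wt L=L$.

\medskip
\emph{Step 2. Principal minors.} For a finite set $I\subset G$ put
\[
\delta_I=\frac{\det M_I}{\prod_{a\in I}M_{aa}} .
\]
By Lemma 2.4(a), the identity (\ref{3.1}) means that
$\wt M^{(n)}_{00}/\wt M_{00}=M^{(n)}_{00}/M_{00}$, that is,
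$\wt\delta_{\{0,n\}}\equiv\delta_{\{0,n\}}$. By (\ref{2.3}),
\begin{equation}
\wt\delta_{\{a,b\}}\equiv\delta_{\{a,b\}}\quad\text{for all }a\neq b.
\label{3.2}
\end{equation}
We claim that $\wt\delta_I\equiv\delta_I$ for every finite $I$. Suppose that
this holds for $I$, and let $n\notin I$. Clearing denominators and applying
Lemma 2.4(b), we obtain the same identity for $M^{(n)}$ and $\wt M^{(n)}$. By
the same lemma their diagonal entries are not identically zero. We have
\[
\det M_I^{(n)}=\frac{\det M_{I\cup\{n\}}}{M_{nn}},\qquad
M^{(n)}_{aa}=M_{aa}\,\delta_{\{a,n\}} .
\]
Hence the function $\delta_{I\cup\{n\}}/\prod_{a\in I}\delta_{\{a,n\}}$ is the
same for both profiles. By (\ref{3.2}) so is $\delta_{I\cup\{n\}}$, and the
claim follows by induction.

By (\ref{3.2}) and Lemma 2.5, $\wt G_0=G_0$. If this group is trivial, then
both profiles are constant and the proof is complete. Assume that it is not.
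For distinct $a,b,c\in G_0$ put
\[
t_{abc}=\frac{M_{ab}M_{bc}M_{ca}}{M_{aa}M_{bb}M_{cc}} .
\]
Choose a point of $\cP_-$ at which the following countably many functions are
nonzero: the entries of $M_{G_0}$, the minors of Lemma 2.7, and those of the
differences $\wt t_{abc}-t_{abc}$ and $\wt t_{abc}-t_{acb}$ which do not vanish
identically. At this point apply Lemma 2.8 to the matrix
$C_{ab}=M_{ab}(M_{aa}M_{bb})^{-1/2}$, $a,b\in G_0$, and to its counterpart
$\wt C$. By the choice of the point, either
\begin{equation}
\wt t_{abc}\equiv t_{abc}\quad\text{for all distinct }a,b,c\in G_0,
\label{3.3}
\end{equation}
or $\wt t_{abc}\equiv t_{acb}$ for all of them. In the second case we replace
$f(x)$ with $f(-x)$. This transposes $M$, and we again obtain (\ref{3.3}). In
the remaining steps we show that (\ref{3.2}) and (\ref{3.3}) force $\wt\Gamma$
to be a translate of $\Gamma$.

\medskip
\emph{Step 3. Reduction to the functions $\Phi_g$.} Consider a point of $\cP_-$
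at which $M_{ab}\neq0$ whenever $a-b\in G_0$. Almost every point has this
property. By (\ref{2.3}), the equality (\ref{3.3}) holds in each coset of
$G_0$. In each coset choose an element $o$ and put
\[
d_o=(\wt M_{oo}/M_{oo})^{1/2},\qquad d_b=\wt M_{ob}/(d_oM_{ob}),\quad
b\in o+G_0 .
\]
By (\ref{3.2}), $|d_b|^2=\wt M_{bb}/M_{bb}$. Then (\ref{3.3}) for the triples
$o,a,b$, together with Lemma 2.5, gives
\begin{equation}
\wt M_{ab}=\overline{d_a}\,M_{ab}\,d_b,\qquad a,b\in G. \label{3.4}
\end{equation}
The nonzero numbers $d_a$ depend on $(\alpha,\lambda)$ in an unknown way, and
$\rho=|d_0|^2$.

By (\ref{3.4}) and the third identity (\ref{2.6}), the systems $\{\wt\phi_b\}$
and $\{d_b\phi_b\}$ have the same Gram matrix. By Lemma 2.3 there is a unitary
operator $W$ on $L^2(Q)$ with $W\wt\phi_b=d_b\phi_b$ for all $b$. The first two
identities (\ref{2.6}) give
\begin{gather*}
\langle d_b\phi_b,W\wt\psi_a^+\rangle=\wt M_{ab}
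=\langle d_b\phi_b,d_a\psi_a^+\rangle,\\
\langle d_b\phi_b,W\wt\psi_a^-\rangle=2\kappa_a\delta_{ab}
=\langle d_b\phi_b,\psi_a^-/\overline{d_a}\rangle .
\end{gather*}
Using Lemma 2.3 once more, we get $W\wt\psi_a^+=d_a\psi_a^+$ and
$W\wt\psi_a^-=\psi_a^-/\overline{d_a}$. Since $W$ is unitary, (\ref{2.4})
yields
\begin{align}
\wt\Phi_{a-b}(\kappa_a+\kappa_b)
&=d_a\overline{d_b}\;\Phi_{a-b}(\kappa_a+\kappa_b),\label{3.5}\\
\wt\Phi_{a-b}(\kappa_a-\kappa_b)
&=(d_a/d_b)\,\Phi_{a-b}(\kappa_a-\kappa_b).\label{3.6}
\end{align}

\medskip
\emph{Step 4. Removal of the unknown factors.} By (\ref{3.5}),
$\wt\Sigma=\Sigma$. For $g\in\Sigma$ consider the meromorphic function of one
variable $q_g=\wt\Phi_g/\Phi_g$. The function $q_0$ is finite and positive on
$\R$, and (\ref{3.5}) gives
\begin{equation}
|d_a|^2=q_0(2\kappa_a). \label{3.7}
\end{equation}
In particular, $\rho=q_0(2\kappa_0)$. This function plays the role of the
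quotient of Blaschke products in \cite{K}. We show that it has no zeros or
poles.

Let $g\in\Sigma\setminus\{0\}$. Such a $g$ exists because $G_0\neq\{0\}$. Take
$a=g$, $b=0$ in (\ref{3.5}), (\ref{3.6}) and use (\ref{3.7}). The factors $d_a$
drop out, and
\[
q_g(\kappa_g+\kappa_0)=q_g(\kappa_g-\kappa_0)\,q_0(2\kappa_0)
\]
almost everywhere in $\cP_-$. After the denominators are cleared, this holds on
all of $\cP_-$. Since $\kappa_0^2=|\alpha|^2-\lambda$ and
$\kappa_g^2-\kappa_0^2=2\alpha\cdot g+|g|^2$, the pairs $(\kappa_g,\kappa_0)$
fill an open subset of $\R^2$. Hence
\[
q_g(s+t)=q_g(s)\,q_0(t)
\]
identically in $s,t\in\C$. Differentiation in $t$ at $t=0$ gives $q_g'=cq_g$,
where $c=q_0'(0)\in\R$. Therefore $q_0(s)=e^{cs}$ and
\begin{equation}
q_g(s)=\gamma_ge^{cs},\qquad g\in\Sigma, \label{3.8}
\end{equation}
with some constants $\gamma_g$.

Fix one point of $\cP_-$ as in Step 3 at which, in addition,
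$\Phi_{a-b}(\kappa_a-\kappa_b)\neq0$ whenever $a-b\in\Sigma$. This excludes
only a null set. Put $\chi_a=d_ae^{-c\kappa_a}$. By (\ref{3.7}), $|\chi_a|=1$.
By (\ref{3.6}) and (\ref{3.8}),
\[
\chi_{a+g}=\gamma_g\chi_a,\qquad a\in G,\ g\in\Sigma .
\]
It follows that $\chi_{a+g}/\chi_a$ is independent of $a$ for every $g\in G_0$.
So $g\mapsto\chi_g/\chi_0$ is a unitary character of the discrete subgroup
$G_0\subset\R^m$. It has the form $e^{ig\cdot y}$ with some $y\in\R^m$. Thus
\[
\wt\Phi_g(s)=e^{ig\cdot y+cs}\,\Phi_g(s),\qquad g\in G,\ s\in\C,
\]
where both sides vanish for $g\notin\Sigma$. By the uniqueness theorem for the
Fourier transform, $\wt\mu$ is the translate of $\mu$ by $(y,c)$. Comparing the
supports, we obtain $\wt f(x)\equiv f(x-y)+c$. $\square$

\section{Proof of Theorem 2}

Translations preserve the moduli of propagating orders. By Theorem 1 we may
therefore assume that $\wt f(x)=f(-x)$, so that $\wt M=M^T$. Then (\ref{3.2})
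holds. By Steps 3 and 4 of section 3 it suffices to prove (\ref{3.3}). In the
present case this means that all $t_{abc}$ are real on $\cP_-$.

By (\ref{2.2}) and Lemma 2.5, $g\in G_0$. Let $\theta_0$ be as in Step 1 of
section 3. There is a finite set $F\supset\{0,g\}$ such that
$k_n(\theta_0)>k_g(\theta_0)$ for all $n\in G\setminus F$. For these $n$ the
order $g$ propagates on both sides of the threshold of order $n$. So the
argument which led to (\ref{3.1}) applies to $\wt R_g/R_g=M_{0g}/M_{g0}$, and
this quotient is even in $w$. By Lemma 2.4(a),
\begin{equation}
M_{0g}M_{gn}M_{n0}\equiv M_{0n}M_{ng}M_{g0},\qquad n\in G\setminus F.
\label{4.1}
\end{equation}
On $\cP_-$ this says that the triple product on $0,g,n$ is real.

Let $n,p\in G_0\setminus F$ be distinct. By Lemma 2.4(b), the identity
(\ref{4.1}) also holds for $M^{(p)}$, and $M^{(p)}_{0g}\not\equiv0$. Consider a
point of $\cP_-$ at which $M^{(p)}_{0g}$, the entries of $M_{G_0}$ and the
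minors of Lemma 2.7 are nonzero. Conjugating $M$ by a diagonal unitary matrix,
we make $M_{0g}$, $M_{0n}$ and $M_{0p}$ positive. This changes no triple
product of $M$ or of $M^{(p)}$. By (\ref{4.1}) the entries $M_{gn}$ and
$M_{gp}$ are real, and hence so is $M^{(p)}_{0g}$. Put $\zeta=M_{pn}/M_{pp}$.
Then (\ref{4.1}) for $M^{(p)}$ gives
\[
0=\im\big[(M_{gn}-M_{gp}\zeta)(M_{n0}-\overline\zeta M_{p0})\big]
=(M_{gn}M_{0p}-M_{gp}M_{0n})\,\im\zeta .
\]
The first factor on the right is a minor of Lemma 2.7. Hence $\zeta$ is real,
and so is $t_{0np}$. This holds almost everywhere, and therefore everywhere, in
$\cP_-$.

For distinct $a,b,c\in G_0\setminus F$ the product $t_{0ab}t_{0bc}t_{0ca}$ is
almost everywhere a positive multiple of $t_{abc}$. So $t_{abc}$ is real. Since
$G_0$ is infinite, every triple in $G_0$ has a translate in $G_0\setminus F$.
By (\ref{2.3}), all $t_{abc}$ are real on $\cP_-$. $\square$

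\end{document}
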